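\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title{Exact identification of resonant partial waves\\ in the $K$-matrix approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assigning a resonance to a partial wave is difficult because a cross section
mixes all the waves and carries no overall phase. For $K$-matrix amplitudes in the
$S$, $P$, $D$, $F$ and $G$ waves, a neural network has been reported to make this
assignment with $69\%$ accuracy from 15 values of the differential cross section.
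We prove that, in the same model, the assignment can be made with $100\%$ accuracy
when the values are taken at several known energies. For one channel, 12 values at
three energies suffice, whatever the number of resonances. For $n$ coupled
channels, waves $l\le L$ and at most $r$ resonances, $(L+1)n(n+1)+r(n+1)+1$ generic
values from a single reaction suffice, whereas $(L+1)n(n+1)$ generic values in
general do not. The first count also covers several resonant waves at once, and it
fixes the amplitude up to sign and complex conjugation. The accuracy does not
depend on the ranges from which the parameters are drawn. By contrast, no
classifier restricted to one energy can guarantee more than chance level. With
measurement errors, the misclassification rate vanishes at least as a power of
their size. The proofs rest on one observation: a simple $S$-wave pole, on any
Riemann sheet, makes a generic amplitude irreducible as a polynomial in
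$\cos\theta$.
\end{abstract}

\section{Introduction}

Most hadrons are seen only as short-lived intermediate states, and their quantum
numbers have to be inferred by partial wave analysis (PWA) \cite{Peters}. This
inference is ambiguous. At a fixed energy the complex zeros of the amplitude can be
conjugated \cite{Barrelet}, and elastic unitarity does not always select one
solution \cite{Crichton,Dersy}. Classical uniqueness theorems use complete data
together with analyticity and crossing or positivity \cite{Bessis,Bowcock}. The
effect of the remaining ambiguities on angular-momentum assignments is still under
discussion \cite{Svarc}.

Mapa and Sombillo \cite{Mapa} posed the assignment as a classification problem. One
of five $K$-matrix waves contains resonances, the others are non-resonant, and the
resonant one is to be found from 15 cross section values. Their network reached
$69\%$ accuracy. In a different, effective-Lagrangian model, Shi et al.\ \cite{Shi}
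reached $98.5\%$ for one added resonance from 256 cross section and polarization
values. Monta\~na et al.\ \cite{Montana} recently reconstructed an elastic
amplitude from a $64\times64$ grid in energy and angle. All three results are
numerical.

In this paper, we prove that the classification problem of \cite{Mapa} can be
solved with zero error probability, for any number of channels, from a nearly
minimal number of values. These values must be spread over several energies. We do
not claim a higher score on the angular datasets of \cite{Mapa} themselves, and
Proposition~\ref{prop:one} shows why a guarantee requires the change of sampling.
Two of our tools come from other fields. Irreducibility, and Eisenstein's criterion
in particular, is used to prove uniqueness in optical phase retrieval
\cite{Bruck,Fiddy}. The dimension count that passes from complete data to finitely
many generic values follows Sontag \cite{Sontag}.

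\section{\texorpdfstring{$K$}{K}-matrix parametrization}

As in \cite{Mapa}, spin is neglected. There are $n\ge1$ two-body channels with
known masses $\mu_j,\mu_j'>0$ and distinct thresholds. With $s=m^2$, put
\[
\lambda_j=[s-(\mu_j+\mu_j')^2][s-(\mu_j-\mu_j')^2],\qquad
q_j^2=\frac{\lambda_j}{4s},\qquad \rho_j=\frac{2q_j}{\sqrt s}.
\]
We work in a bounded open interval $\cE$ of $s$ above all the thresholds. For
$l=0,\dots,L$, with $L\ge2$, the $K$-matrix is \cite{Chung}
\begin{equation}
K_l=R_l(s)+a_l+b_ls,\qquad
(R_l)_{jk}=F_l(q_j)F_l(q_k)\sum_{\alpha}\frac{c_{\alpha j}c_{\alpha k}}{m_\alpha^2-s}.
\label{eq:K}
\end{equation}
The \emph{background} $(a_l,b_l)$ is a pair of real symmetric matrices. The sum
runs over the resonances of wave $l$, and the wave is \emph{resonant} if the sum is
not empty. Each $c_\alpha$ is a nonzero real vector. In the notation of
\cite{Mapa},
$c_{\alpha j}=\gamma_{\alpha j}\sqrt{m_\alpha\Gamma^0_\alpha}/F_l(q_{\alpha j})$.
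We assume that no $m_\alpha^2$ is a zero of any $\lambda_j$. The Blatt--Weisskopf
factors \cite{vonHippel} satisfy $F_0=1$ and $F_l^2\propto q^{2l}/h_l(q^2)$, where
$h_l$ is a known polynomial of degree $l$ with positive coefficients.

One reaction $i\to f$ is observed, with $f=i$ allowed. Its partial waves
are\footnote{This is the standard relation of \cite{Chung}. We read the placement
of the inverse in \cite{Mapa} as a misprint.}
\begin{equation}
T_l=\big[(1-\ii K_l\rho)^{-1}K_l\big]_{fi}=\big[A-AW_l^{-1}A\big]_{fi},
\qquad A=\ii\rho^{-1},\quad W_l=K_l+A,
\label{eq:T}
\end{equation}
where $\rho=\mathrm{diag}(\rho_j)$. On $\cE$ we have
$\operatorname{Im}W_l=\rho^{-1}>0$. Hence $W_l^{-1}$ is bounded, and $T_l$ extends
analytically through the points $s=m_\alpha^2$.

Let $X$ be the compact Riemann surface of the algebraic functions $s$, $\rho_j$ and
$F_l(q_j)$, and let $\cM$ be its field of meromorphic functions. The surface
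contains a copy of $\cE$ and does not depend on the parameters in \eqref{eq:K}.
Each $T_l$ lies in $\cM$. So does $T_l^*:=-T_l|_{K_l\to-K_l}$, which equals the
complex conjugate of $T_l$ on $\cE$. We will use repeatedly that a nonzero element
of $\cM$ has as many zeros as poles, and is constant if it has none.

We next count the poles of a single wave, after removing its kinematic zeros. Drop
the index $l$, fix $R$, and write \eqref{eq:T} as
\[
t=G/D,\qquad D=\det W,\qquad G=A_{fi}D-A_{ff}A_{ii}(\adj W)_{fi}.
\]
Both $D$ and $G$ are nonzero polynomials in the entries of $(a,b)$, with
coefficients in $\cM$. For $p\in X$, let $e_p^R$ and $g_p^R$ be the least orders at
$p$ of the coefficients of $D$ and of $G$. Then
\begin{equation}
\ord_pD\ge e_p^R,\qquad \ord_pG\ge g_p^R,
\label{eq:ord}
\end{equation}
and for a given $p$ both are equalities for almost every $(a,b)$. Write $e_p,g_p$
when $R=0$. If $R$ is finite at $p$, then
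\begin{equation}
e_p^R=e_p,\qquad g_p^R=g_p,
\label{eq:shift}
\end{equation}
because neither of the substitutions $a\to a\pm R$ can lower a least order. For
$0\ne t\in\cM$ define
\[
o_p(t)=\ord_pt-(g_p-e_p),\qquad
\nu(t)=\sum_{p\in X}\max\{0,-o_p(t)\},\qquad
\Delta=-\sum_{p\in X}e_p .
\]
The sums have finitely many nonzero terms. The pole count $\nu$ is the feature that
separates resonant from non-resonant waves.

\begin{lemma}\label{lem:wave}
Let $R$ or $-R$ have the form in \eqref{eq:K}.
\begin{enumerate}
\item[(a)] If $R=0$, then $\nu(t)\le\Delta$ for every background with $t\ne0$.
\item[(b)] If $R$ is finite at a given point $p$, then $o_p(t)=0$ for almost every
background.
\item[(c)] For almost every background, $o_p(t)=-1$ at some point $p$. Moreover
$\nu(t)=\Delta$ if $R=0$, and $\nu(t)>\Delta$ if the wave is resonant.
\end{enumerate}
\end{lemma}

\begin{proof}
For $R=0$, \eqref{eq:ord} gives $-o_p(t)\le\ord_pD-e_p$. The right sides are
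nonnegative and add up to $\Delta$, which proves (a). Part (b) follows from
\eqref{eq:ord} and \eqref{eq:shift}.

For (c), let $Z\subset X$ be the finite set consisting of the branch points of $s$,
the poles of $s$ and $R$, the zeros and poles of the $\rho_j$, and the points where
one of $e_p,g_p,e_p^R,g_p^R$ is nonzero. For $p\notin Z$, the map
$(a,b)\mapsto(W,\dot W)$, with $\dot W=dW/ds$ and both evaluated at $p$, is an
affine bijection of pairs of complex symmetric matrices. The determinant of a
generic symmetric matrix is an irreducible polynomial. It divides neither
$(\adj W)_{fi}$ nor $dD/ds=\tr(\dot W\adj W)$, since these are nonzero and have
degree $n-1$ in $W$. So the backgrounds for which $p$ is a multiple zero of $D$, or
a common zero of $D$ and $G$, have complex codimension at least two. As $p$ runs
over the curve $X\setminus Z$, they stay inside a proper algebraic subset, whose
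real points have measure zero.

For almost every background, therefore, $\ord_pD=e_p^R$ on $Z$, and all other zeros
of $D$ are simple and are poles of $t$. There are $\Delta^R:=-\sum_pe_p^R$ of these
zeros, and $o_p(t)=-1$ at each. In view of (a), it remains to show that $\Delta>0$,
and that $\Delta^R>\Delta$ for a resonant wave.

The monomials $\prod_ja_{jj}$ and $\prod_jb_{jj}$ have coefficients $1$ and $s^n$
in $D$. Hence $e_p\le0$ everywhere, with strict inequality over $s=\infty$, and
$\Delta>0$.

Now let $p$ be a pole of $R$. Then $s(p)$ is finite, since $R\to0$ as $s\to\infty$.
Put $J=\{j:\rho_j(p)=0\}$. For $R=0$ the only entries of $W$ with a pole at $p$ are
the diagonal ones indexed by $J$, so $e_p=\sum_{j\in J}\ord_pA_{jj}$. For $j\in J$
we have $q_j(p)=\lambda_j(p)=0$, so $s(p)\neq m_\alpha^2$ and the block $R_{JJ}$ is
finite at $p$. The coefficient of $\prod_{k\notin J}a_{kk}$ in $D$ is
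$\det(R+A)_{JJ}$, which thus has order $e_p$. (An empty determinant is $1$.)
Together with \eqref{eq:shift}, this gives $e_p^R\le e_p$ on all of $X$.

Finally, take $p$ over $s=m_\alpha^2$, where $e_p=0$, and choose $j$ with
$c_{\alpha j}\ne0$. The coefficient of $\prod_{k\ne j}a_{kk}$ is $R_{jj}+A_{jj}$.
It has a pole at $p$, because $F_l(q_j)$ does not vanish there and resonances of
equal mass contribute with the same sign. So $e_p^R<e_p$, and $\Delta^R>\Delta$.
\end{proof}

\section{Differential cross section datasets}

With $x=\cos\theta$ and $Q_l=(2l+1)P_l$, the observable is
\begin{equation}
\frac{d\sigma}{d\Omega}=\frac4s\frac{\rho_f}{\rho_i}\,y(s,x),\qquad
y=|T|^2,\qquad T(s,x)=\sum_{l=0}^LT_l(s)Q_l(x).
\label{eq:y}
\end{equation}
The prefactor is known, so we treat $y$ as measured. A \emph{model} is a choice of
all the parameters in \eqref{eq:K}, and its \emph{label} is its set of resonant
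waves. In \cite{Mapa}, $L=4$ and exactly one wave is resonant. A \emph{dataset}
lists the values of $y$ at $N$ sampling points of $\cE\times[-1,1]$. Until
Theorem~\ref{thm:noise}, these values are exact.

A distribution of models is \emph{admissible} if the backgrounds have a joint
probability density once the resonance parameters are given. The resonance
parameters may follow any law, including a discrete one built from tabulated
values. Drawing the background entries independently from intervals is admissible,
whatever the intervals.

We use standard facts on semi-algebraic sets \cite{BCR}. Projections of such sets
are semi-algebraic and do not have larger dimension, a family of sets of dimension
at most $k$ over a $d$-dimensional base has dimension at most $d+k$, and a
semi-algebraic set has measure zero exactly when it lies in the zero set of a
nonzero polynomial. The function $y$ is semi-algebraic in $(s,x)$ and the
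parameters jointly, and is analytic in $(s,x)$.

The network of \cite{Mapa} receives an angular distribution and no energy
information. One angular distribution cannot support a guarantee.

\begin{proposition}\label{prop:one}
Let exactly one wave be resonant, with the $L+1$ labels equally likely, and let all
points of a dataset share one energy $s$. Suppose that the sampling points, the
$a_l$, the $b_l$, and the label with its resonance parameters are four independent
groups of variables. Let the entries $(a_l)_{jk}$, $j\le k$, be independent and
uniform on intervals of length at least $w$. Then, for any number of angles, every
classifier has accuracy at most
\begin{equation}
\frac1{L+1}+\mathbb E\min\Big\{1,\ \frac1w\sum_{j\le k}|R_{jk}(s)|\Big\},
\label{eq:ceiling}
\end{equation}
where $R$ is the resonant term that is present.
\end{proposition}

\begin{proof}
At one energy, adding $R$ only translates $a_l$. With all other variables fixed,
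this changes the law of $a_l$ by at most the minimum in \eqref{eq:ceiling} in total
variation. If $R$ is deleted, the dataset is independent of the label and the
accuracy is $1/(L+1)$.
\end{proof}

For $L=4$ the bound tends to $20\%$ as $w$ grows. A single-energy accuracy
therefore depends on the chosen ranges. At two energies $R_l$ can still be absorbed
into $a_l+b_ls$, so every label fits the data exactly when backgrounds are
unrestricted. At least three energies are needed to exclude a label.

To use the energy dependence, call a model \emph{regular} if no $T_l$ vanishes
identically and the following conditions hold for the $T_l$, and also for the
$T_l^*$:
\begin{enumerate}
\item[(R1)] at each $p\in X$, at most one of $o_p(T_0),\dots,o_p(T_L)$ is nonzero;
\item[(R2)] $o_p(T_0)=-1$ at some $p\in X$;
\item[(R3)] $\nu(T_l)=\Delta$ for non-resonant waves and $\nu(T_l)>\Delta$ for
resonant waves.
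\end{enumerate}
Call the resonant terms \emph{separated} if no two of the $R_l$ have a common pole
on $X$. This is automatic when only one wave is resonant. Otherwise it only
excludes exact coincidences among the resonance masses and barrier-factor poles of
different waves.

\begin{lemma}\label{lem:reg}
For any separated resonant terms, almost every choice of backgrounds gives a regular
model.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:wave}(c) gives (R2) and (R3). For (R1), take two waves $k\ne l$.
Since $R_k$ is finite at the poles of $R_l$, Lemma~\ref{lem:wave}(b) gives
$o_p(T_k)=0$ at all these poles for almost every $(a_k,b_k)$. Fix such a
background. The points with $o_p(T_k)\ne0$ are finitely many, and $R_l$ is finite
at each. So $o_p(T_l)=0$ at all of them for almost every $(a_l,b_l)$. Fubini's
theorem gives (R1). Replacing $K$ by $-K$ gives the conditions on the $T_l^*$.
\end{proof}

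\begin{theorem}\label{thm:unique}
Let $T$ be the amplitude of a regular model, and let $T'$ be that of a second model
with the same cross section on $\cE\times[-1,1]$. Suppose that either
\begin{enumerate}
\item[(i)] the second model is regular, or
\item[(ii)] at least three waves are non-resonant in both models.
\end{enumerate}
Then $T'$ is one of $\pm T,\pm T^*$. In case (i) the labels are equal. In case (ii)
every resonant wave of the first model is resonant in the second.
\end{theorem}

\begin{proof}
By analytic continuation, $TT^*=T'T'^*$ in the polynomial ring $\cM[x]$.

\emph{Step 1: the discrete ambiguities.} Write $T=\sum_{k=0}^L\tau_kx^k$ and take
$p$ as in (R2). By (R1), $o_p(T_l)=0$ for $l\ge1$. Since $T_0$ enters only
$\tau_0$,
\[
o_p(\tau_0)=-1,\qquad o_p(\tau_k)\ge0\quad(0<k<L),\qquad o_p(\tau_L)=0 .
\]
Multiply $T$ by an element of $\cM$ that makes the actual order of $\tau_0$ zero.
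The reversed polynomial $\sum_k\tau_kx^{L-k}$ then satisfies Eisenstein's criterion
in the local ring at $p$. Its leading coefficient is a unit, the others vanish at
$p$, and its constant term has a simple zero. So $T$ is irreducible over $\cM$, and
it divides $T'$ or $T'^*$. Call that factor $S=\sum_lS_lQ_l$. As $S\neq0$ and
$\deg S\le L$, there is a nonzero $u\in\cM$ with
\begin{equation}
S_l=uT_l,\qquad o_p(S_l)=o_p(T_l)+\ord_pu\qquad\text{for all $l$ and $p$.}
\label{eq:u}
\end{equation}

\emph{Step 2: the energy-dependent phase.} In case (i), fix $p$. By (R1), at most
two of the $L+1\ge3$ waves have $o_p(T_l)\ne0$ or $o_p(S_l)\ne0$. Any other wave
gives $\ord_pu=0$. Hence $u$ is constant.

In case (ii), let $u$ have $d$ poles, and so $d$ zeros, counted with multiplicity.
Consider $\sum_k[\nu(S_k)-\nu(T_k)]$ over three common non-resonant waves. At a
pole of $u$ of order $h$, at least two of them have $o_p(T_k)=0$. Each of these
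contributes $h$, and the third contributes a nonnegative amount. At a zero of $u$
of order $h$, at most one has $o_p(T_k)<0$, so the total contribution is at least
$-h$. The sum is therefore at least $2d-d=d$. But $\nu(S_k)\le\Delta=\nu(T_k)$ by
Lemma~\ref{lem:wave}(a) and (R3). So $d=0$ and $u$ is constant.

\emph{Step 3: the constant phase.} Equality of the cross sections gives $|u|=1$. No
nonempty product of distinct $\lambda_j$ is a square in $\mathbb C(s)$, because its
highest threshold is a simple zero. Thus $\mathbb C(s,\rho_1,\dots,\rho_n)$ has
degree $2^n$ over $\mathbb C(s)$, and it has an automorphism that fixes
$\mathbb C(s)$ and reverses every $\rho_j$. The $S$-wave $K$-matrices are real
rational functions of $s$, so this automorphism sends $T_0$ and $S_0$ to their
complex conjugates on $\cE$. Applying it to $S_0=uT_0$ and comparing with the
conjugate equation gives $u=\bar u$. Hence $u=\pm1$.

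It follows that $\nu(S_l)=\nu(T_l)$ for every $l$. The statements on labels now
follow from (R3) in case (i), and from (R3) and Lemma~\ref{lem:wave}(a) in case
(ii).
\end{proof}

Step 1 has a simple interpretation. When $s$ circles an $S$-wave pole, the $L$
Barrelet zeros are permuted cyclically, so they can only be conjugated all
together. The $S$ wave need not be resonant, since its background already produces
such a pole on some sheet.

\section{Classifier construction and performance}

The classifier returns the label whose models can reproduce the dataset. Let $r$
bound the total number of resonances, in both the true and the trial models, and
let
\[
N_0=(L+1)\,n(n+1)
\]
be the number of background parameters.

\begin{theorem}\label{thm:main}
Fix an admissible distribution and let $N\ge N_0+r(n+1)+1$. For almost every choice
of $N$ sampling points, the following hold with probability one.
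\begin{enumerate}
\item[(a)] Suppose that $L\ge4$ and exactly one wave is resonant. Then every model
with one resonant wave that reproduces the dataset has the true label.
\item[(b)] Suppose that $L\ge2$ and any set of waves is resonant, with separated
resonant terms. Then the true model is regular, and every regular model that
reproduces the dataset has the true label.
\end{enumerate}
In both cases the fitted amplitude is one of $\pm T,\pm T^*$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reg}, the true model is regular with probability one. Fix a
regular true model, with cross section $y$. A resonance has $n+1$ parameters, so
the trial models with $y'\not\equiv y$ form a finite union of semi-algebraic sets
of dimension at most $N-1$. For each such model, analyticity shows that
$\{(s,x):y'=y\}$ has dimension at most one. The $N$-tuples of points at which some
such model reproduces $y$ therefore form a set of dimension at most $(N-1)+N<2N$,
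which has measure zero.

For all other $N$-tuples, every model that fits the dataset has $y'\equiv y$. In
(a), the true and trial models share at least $L-1\ge3$ non-resonant waves, so
Theorem~\ref{thm:unique}(ii) applies. In (b), Theorem~\ref{thm:unique}(i) applies.
Fubini's theorem allows the sampling points to be fixed before the model is drawn.
\end{proof}

Part (a) gives $100\%$ accuracy on the five labels of \cite{Mapa}. Part (b) extends
this to all 32 patterns of resonant and non-resonant waves.

For one channel, the dependence on $r$ can be removed. Here
$\rho T_k=e^{\ii\delta_k}\sin\delta_k$ with $\tan\delta_k=\rho K_k$. Choose three
distinct energies $s_1,s_2,s_3\in\cE$. Measure any $L+1$ distinct angles at each of
$s_1$ and $s_2$, and two angles at $s_3$. Then proceed as follows.
\begin{enumerate}
\item Find all sets of phase shifts, modulo $\pi$, that fit the values at $s_1$,
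and all that fit the values at $s_2$.
\item For each pair of such sets and each trial label $l'$, extrapolate the $K_k$
with $k\ne l'$ linearly in $s$ to $s_3$. Discard the trial if one of these $K_k$ is
infinite.
\item Accept $l'$ if, in one of its trials, some value of $\delta_{l'}(s_3)$ fits
the last two values.
\end{enumerate}
This rule does not use the resonance line shape. For the true resonant wave $l$,
let
\[
\kappa=R_l(s_3)-\frac{(s_3-s_2)R_l(s_1)-(s_3-s_1)R_l(s_2)}{s_1-s_2}
\]
be its departure from the linear extrapolation.

\begin{theorem}\label{thm:elastic}
Let $n=1$ and $L\ge2$, and let exactly one wave be resonant, with any number of
resonances. Suppose that the distribution is admissible, that almost surely no
$m_\alpha^2$ equals $s_1$, $s_2$ or $s_3$, and that $\kappa$ takes no single value
with positive probability. Then, for almost every pair of angles at $s_3$, the rule
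accepts the true label and no other with probability one. It uses $2L+4$ values,
which is $12$ for $L=4$.
\end{theorem}

The conditions on the resonances hold whenever their masses and strengths
$c_\alpha^2$ have a joint density. Indeed,
$\kappa=\sum_\alpha c_\alpha^2\varphi(m_\alpha^2)$, where $\varphi$ is rational and
is not identically zero because it has a pole at $s_3$.

\begin{proof}
The true label $l$ is always accepted. Put $Y=\rho^2y$.

\emph{Step 1: there are finitely many trials.} At one energy, the $L+1$ measured
values define an analytic map from the torus of phase shifts to $\mathbb R^{L+1}$.
At $\delta_0=\pi/4$, $\delta_1=\dots=\delta_L=0$, one finds
$\partial Y/\partial\delta_k=Q_k(x)$ for every $k$. The Jacobian is invertible
there, since the angles are distinct, and hence it is invertible almost everywhere.
Preimages of null sets are therefore null. By Sard's theorem, almost every set of
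phase shifts maps to a regular value, and such a value has finitely many preimages
because the torus is compact.

Let $\xi=(K_k(s_1),K_k(s_2))_{k=0}^L$. Given the resonance parameters, $\xi$ is an
invertible affine function of the backgrounds. So the law of $(\xi,\kappa)$ is
absolutely continuous with respect to the product of Lebesgue measure and the law
of $\kappa$. It suffices to treat almost every $\xi$ and, for each, all but
finitely many $\kappa$. The vector $\xi$ fixes the finite list of trials and the
true $\delta_k(s_3)$ for $k\ne l$. The remaining phase $\delta=\delta_l(s_3)$ is
then an injective function of $\kappa$.

\emph{Step 2: the true cross section moves on an ellipse.} At $s_3$, put
\[
U=\sum_{k\ne l}\sin\delta_k\cos\delta_k\,Q_k,\qquad
V=\sum_{k\ne l}\sin^2\!\delta_k\,Q_k+\tfrac12Q_l .
\]
From $e^{\ii\delta}\sin\delta=\frac{\ii}2(1-e^{2\ii\delta})$ we obtain
\begin{equation}
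Y=U^2+V^2+\tfrac14Q_l^2+Q_l\,(U\sin2\delta-V\cos2\delta).
\label{eq:ellipse}
\end{equation}
We claim that, for almost every $\xi$, the polynomials $U$ and $V$ have no common
zero and at least one has degree $L$. This says that their resultant, as forms of
degree $L$, is nonzero. The resultant is analytic in the phases, so one example
suffices.
\begin{itemize}
\item If $l\ne0$, take $\delta_0=\pi/4$, take $\delta_L=\pi/2$ unless $l=L$, and
set the other phases to zero. Then $U=\frac12$ and $\deg V=L$.
\item If $l=0$, take $\delta_1=\pi/4$, $\delta_L=\pi/2$ and the others zero. Then
$U=\frac32x$, $\deg V=L$ and $V(0)=\frac12+Q_L(0)$. This is nonzero, since
$Q_L(0)=0$ for odd $L$ and $|Q_L(0)|=(2L+1)2^{-L}\binom{L}{L/2}>1$ for even $L$.
\end{itemize}
In particular $U$ and $V$ are linearly independent. As $\delta$ varies modulo
$\pi$, \eqref{eq:ellipse} therefore traces a nondegenerate ellipse once in the
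space of polynomials.

\emph{Step 3: the plane of the ellipse fixes the label.} A trial with label $l'$
gives a curve of the same form, built from $Q_{l'}$ and polynomials $U',V'$ of
degree at most $L$. Suppose it shares three points with the true ellipse. These are
not collinear, so
\[
Q_lU,\ Q_lV\in Q_{l'}\,\mathrm{span}(U',V').
\]
Since $U$ and $V$ are coprime, $Q_{l'}$ divides $Q_l$, and $l'\le l$. Comparing
degrees gives $l+L\le l'+L$. Hence $l'=l$.

Thus, for all but finitely many $\kappa$, the true polynomial $Y(s_3,\cdot)$ lies
on no curve with a wrong label. Each polynomial on such a curve then agrees with it
at finitely many angles. The pairs of angles at which a wrong label is accepted
form a semi-algebraic set of dimension at most one, and Fubini's theorem completes
the proof.
\end{proof}

Table~\ref{tab:perf} collects the results for five waves. Coupled channels need
more values because they have more background parameters. The next theorem shows
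that this cost cannot be avoided with generic sampling points.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
Method & Channels & Cross section values & Accuracy\\
\hline
Network of \cite{Mapa} & not stated & 15, energy not supplied & $69\%$ (measured)\\
Theorem~\ref{thm:elastic} & 1 & 12, at three energies & $100\%$ (proved)\\
Theorem~\ref{thm:main} & 2 & $31+3r$ & $100\%$ (proved)\\
Theorem~\ref{thm:main} & $n$ & $5n(n+1)+r(n+1)+1$ & $100\%$ (proved)\\
\hline
\end{tabular}
\caption{Identification of the resonant wave for $L=4$. The theorems assume exact
values at known energies.}
\label{tab:perf}
\end{table}

\begin{theorem}\label{thm:lower}
Let at least two labels have positive probability. Let the backgrounds be
independent of the label and the resonance parameters, with a density that is
positive on a nonempty open set $\Omega$. Suppose that under each label the
resonant terms are arbitrarily small at the sampled energies with positive
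probability, as happens when the widths range down to zero. If $N\le N_0$, then for
almost every choice of sampling points every classifier has a positive error
probability.
\end{theorem}

\begin{proof}
First consider models without resonances, with parameters
$\beta\in\mathbb R^{N_0}$. Restrict to the set of full measure on which the model
is regular and, for both $K$ and $-K$, the zeros of $D$ are as described in the
proof of Lemma~\ref{lem:wave}(c). If two such models have the same cross section,
Theorem~\ref{thm:unique} gives $T'_l=\pm T_l$, possibly after $K'\to-K'$. In each
wave, $D$ and $D'$ then have the same zeros and poles, so they are proportional.
Now
\[
D=\sum_{J\subseteq\{1,\dots,n\}}\det K_{JJ}\prod_{j\notin J}\frac{\ii}{\rho_j},
\]
and the $2^n$ products are linearly independent over $\mathbb C(s)$ by Step 3 of
Theorem~\ref{thm:unique}. The term $J=\emptyset$ gives $D'=D$. The terms with one
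and two indices give $K'_{jj}=K_{jj}$ and $K'_{jk}=\pm K_{jk}$. So $\beta\mapsto y$
is finite-to-one on a set of full measure.

Let $k$ be the largest rank of the Jacobian of a dataset with respect to $\beta$,
over all $\beta$ and all finite sets of sampling points. Choose $k$ points and a
$\beta$ that attain it. Near this $\beta$, the gradient of every value $y(s,x)$
lies in the span of the $k$ chosen gradients. Hence the whole function $y$ is
unchanged along the leaves of a foliation of dimension $N_0-k$. By the previous
paragraph and Fubini's theorem, $k=N_0$. By analyticity, almost every choice of
$N\le N_0$ points has Jacobian rank $N$ at some $\beta_0\in\Omega$.

The dataset depends smoothly on $\beta$ and on the sampled values of the $R_l$. By
the implicit function theorem, there is a ball $B\subset\mathbb R^N$ such that,
whenever those values are small enough, every point of $B$ is attained at some
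$\beta\in\Omega$ of Jacobian rank $N$. Every subset of $B$ of positive measure then
has positive probability under every label. A classifier assigns some fixed label
on such a subset, and it errs there under any other label.
\end{proof}

The count in Theorem~\ref{thm:main} thus exceeds the best possible generic count by
at most $r(n+1)$. For five waves, two channels and one resonance, 34 values suffice
and 30 do not.

Finally, suppose that the dataset has an error of Euclidean norm at most
$\varepsilon$. The classifier now returns the label with the smallest least-squares
residual.

\begin{theorem}\label{thm:noise}
In the setting of Theorem~\ref{thm:main}(a) or Theorem~\ref{thm:elastic}, let the
true and trial models of each label range over finitely many compact boxes of
parameters, on which the resonance masses are distinct. Let the distribution have a
bounded density on these boxes. For almost every choice of sampling points as in
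those theorems, there are $C,\eta>0$ such that the error probability is at most
$C\varepsilon^\eta$.
\end{theorem}

\begin{proof}
The exact dataset is continuous in the parameters. This needs checking only when a
sampled $s$ is near some $m_\alpha^2$. There
$W=\widetilde W+vv^{\mathsf T}/(m_\alpha^2-s)$, with $\widetilde W$ continuous and
$v$ real and nonzero, and
\[
W^{-1}=\widetilde W^{-1}-
\frac{\widetilde W^{-1}vv^{\mathsf T}\widetilde W^{-1}}
{m_\alpha^2-s+v^{\mathsf T}\widetilde W^{-1}v}.
\]
The denominator has negative imaginary part because
$\operatorname{Im}\widetilde W>0$.

On one box, let $\Gamma$ be the distance from the exact dataset to the compact set
of datasets with other labels. It is a continuous semi-algebraic function of the
parameters, and a misclassification requires $\Gamma\le2\varepsilon$. By
Theorem~\ref{thm:main}(a) or Theorem~\ref{thm:elastic}, applied to the uniform
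distribution on the boxes, the zeros of $\Gamma$ have measure zero. They therefore
lie in the zero set of a nonconstant polynomial $H$. The \L ojasiewicz inequality
\cite[Section 2.6]{BCR} then gives $|H|^k\le C_1\Gamma$ on the box, for some
positive integer $k$. The part of a box where $|H|\le t$ has volume at most
$C_2t^{1/\deg H}$ \cite{Carbery}. This proves the bound on that box with
$\eta=1/(k\deg H)$, and we take the smallest exponent over the boxes.
\end{proof}

\section{Conclusion and future prospects}

In the $K$-matrix model of \cite{Mapa}, a small number of cross section values at
known energies determines the resonant wave with probability one. Twelve values
suffice for one channel and five waves. For coupled channels, one more value than
the number of parameters suffices, and several resonant waves can be identified at
once. The confusion between classes found in \cite{Mapa} can therefore be removed
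by sampling in energy, while the bound \eqref{eq:ceiling} applies to every network
architecture that sees a single energy.

The results assume spinless particles, a linear background, and known channels,
barrier factors and maximal angular momentum. They do not address the truncation
and model dependence discussed in \cite{Svarc}. We have not estimated the constants
in Theorem~\ref{thm:noise} or the cost of finding a global fit. Both matter in
practice, and networks trained on the sampling schemes above may be a useful way to
approximate the exact classifier. The natural next steps are to quantify the noise
tolerance and to include the spin-flip amplitude of physical $\pi N$ scattering.

\end{document}
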